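# Opetopic ∞-algebras and complete Segal spaces: a proof by inserting one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that opetopic ∞-algebras are the fibrant objects of a Cisinski model structure which is Quillen equivalent to that of complete Segal spaces. The relevant cylinder is a cartesian product, and the cells of the cylinder on a tree are families of binary words. One elementary lemma, which pairs these cells by inserting a letter, supplies all the combinatorics. The rest is general model category theory.

## 1. Introduction

Fix $n\ge1$ and let $\mathbf\Lambda$ be the category of free $n$-opetopic algebras of [HL3]. Its objects are decorated trees. For $n=1$ it is $\Delta$, and for $n=2$ it is the category of planar trees. Write $\mathrm{Psh}$ and $\mathrm{Sp}$ for the categories of presheaves and of simplicial presheaves on $\mathbf\Lambda$. The discrete-space functor $\delta:\mathrm{Psh}\to\mathrm{Sp}$ is left adjoint to $W\mapsto W_0$, where $W_k$ denotes the presheaf of $k$-simplices of $W$.

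Sections 2 and 6 describe the spines $S(T)\subset T$, the inner horns $\Lambda^eT\subset T$, and the Rezk cylinder. The Rezk interval $J_i$ is the cylinder on the one-edge tree $\eta_i$. We use the following terms.

- An *∞-algebra* is a presheaf with fillers for all inner horns.
- The *inner anodyne* maps form the saturated class generated by the inner horn inclusions. Adding the endpoint inclusions $\eta_i\to J_i$ to the generators gives the class $\mathsf{An}$.
- $[X,Z]$ is the set of homotopy classes of maps with respect to the Rezk cylinder.
- $\mathrm{Sp}_{\rm Rezk}$ is the left Bousfield localization of the Reedy model structure on $\mathrm{Sp}$ at the maps $\delta S(T)\to\delta T$ and $\delta J_i\to\delta\eta_i$. Its fibrant objects are the *complete Segal spaces*.

**Theorem.**

1. *The Rezk cylinder and $\mathsf{An}$ form a homotopical structure in the sense of Cisinski. The resulting model structure $\mathrm{Psh}_\infty$ is cellular and left proper. Its cofibrations are the monomorphisms and its fibrant objects are the ∞-algebras. A map $X\to Y$ is a weak equivalence if and only if $[Y,Z]\to[X,Z]$ is bijective for every ∞-algebra $Z$.*
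2. *The adjunction $\delta:\mathrm{Psh}_\infty\rightleftarrows\mathrm{Sp}_{\rm Rezk}:(-)_0$ is a Quillen equivalence.*

This is the main theorem of Ho Thanh and Leena Subramaniam [HL3]. They call the model structure "proper". That must be read as "left proper", since right properness fails for every $n$ (§6).

### Previous proofs

The case $n=1$ is due to Joyal and to Joyal–Tierney [JT]. The symmetric dendroidal analogue is due to Cisinski and Moerdijk [CM11, CM13]; see [HM] for a textbook account.

The proof in [HL3] adapts [JT] and rests on a "generation lemma". That lemma asserts that the map from a presheaf to the nerve of the algebra it generates is inner anodyne whenever it is injective. It is false as stated. For $n=1$ it applies to $\partial\Delta^3\to\Delta^3$, which is not a weak homotopy equivalence.

The simplest sound route I know is to slice the Cisinski–Moerdijk equivalence over the nerve of an operad. Doherty and Hackney [DH] do this for $n=2$. This route imports the whole dendroidal theorem, whose proof uses:

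- the tensor product of dendroidal sets and its pushout-product property, proved with shuffles of trees;
- dendroidal joins and a version of Joyal's lifting theorem for outer horns [CM11, §4];
- a subdivision of cylinders and the objectwise criterion for invertibility [CM11, §§5–6];
- a separate comparison of spines with inner horns [CM13, §2].

### What is new

We replace all four ingredients by the insertion lemma of §3. It uses only inner horns, and we never need to study invertible arrows in an ∞-algebra. No theorem about quasi-categories or ∞-operads, and no result of [HL3], is assumed. In particular, the case $n=1$ is reproved. The argument works unchanged for the trees of any finitary polynomial monad, and we write it in that generality.

Several ideas are borrowed. Building anodyne maps by pairing cells is the method of Moss [Mo]; compare Bašić [Ba] for trees. Enlarging a cylinder one object at a time appears in Feller [Fe]. For simplicial sets, the insertion lemma is a relative of Joyal's lemma on joins [Lu, 2.1.2.3]. The deduction in §5 is the resolution argument of Dugger [Du], variants of which appear in [JT, CM13, Ar].

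## 2. Trees and words

### Trees

Let $P$ be a finitary polynomial monad. It has sorts and operations. Each operation has a finite set of inputs and one output, each of a given sort. In the opetopic case, the sorts are the $(n-1)$-opetopes and the operations are the $n$-opetopes.

A *tree* is a finite rooted tree whose edges carry sorts and whose vertices carry operations. The input edges of a vertex are identified with the inputs of its operation, and all sorts match. Vertices without inputs are allowed. A *leaf* is an edge that is not the output of a vertex. The root and the leaves are the *outer* edges, and the other edges are *inner*. The tree $\eta_i$ has one edge, of sort $i$, and no vertex.

Trees have no nontrivial automorphisms [Ko], and we identify isomorphic trees. A *subtree* is either a single edge or a nonempty connected set of vertices with all their adjacent edges. It is determined by its root and leaves.

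The monad structure assigns to each tree a composite operation, whose inputs are the leaves. This composition is associative and unital. We can therefore *contract* inner edges by composing operations, and *subdivide* an edge into a chain by inserting identity vertices.

A morphism $f:U\to T$ of $\mathbf\Lambda$ is a sort-preserving map on edges with the following property. For each vertex $v$ of $U$ there is a subtree $T_v\subset T$ whose composite is the operation of $v$, and $f$ sends the output and inputs of $v$ to the root and corresponding leaves of $T_v$.

The subtrees $T_v$ are grafted together in the same pattern as the vertices $v$. By induction on $U$, they have disjoint vertex sets and form a subtree $R\subset T$, called the *support* of $f$. (If $U$ is an edge, $R$ is its image.) An edge $a$ of $R$ has empty fibre exactly when it is inner in some $T_v$. Otherwise $f^{-1}(a)$ is a chain of edges joined by vertices whose $T_v$ is the edge $a$, and these are identity vertices. This gives the usual normal form for maps of trees (compare [MW, Ko]):

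> **(N)** Morphisms into $T$ correspond bijectively to subtrees $R\subset T$ equipped with an integer $m_a\ge0$ for each edge $a$ of $R$, where $m_a\ge1$ if $a$ is outer in $R$. The source is obtained from $R$ by contracting the edges with $m_a=0$ and subdividing each other edge into $m_a$ edges.

Call $f$ a *face* if all $m_a\le1$, and a *degeneracy* if $R=T$ and all $m_a\ge1$. By (N), every morphism is uniquely a degeneracy followed by a face. Nonidentity faces raise the number of vertices, and nonidentity degeneracies lower it. The sections of a degeneracy are the choices of one edge in each chain, so they exist and determine the degeneracy.

These are the axioms of an Eilenberg–Zilber category. They have two standard consequences [C19, §1.3], in which a *cell* means an element of a presheaf:

- every cell is a degeneracy of a nondegenerate cell in a unique way;
- the boundary inclusions $\partial T\subset T$ generate the monomorphisms as a saturated class.

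Here $T$ also denotes the presheaf it represents. For an inner edge $e$, the subpresheaves we need are as follows.

| Subpresheaf of $T$ | Its cells $(R,m)$ |
|---|---|
| boundary $\partial T$ | $R\ne T$, or some $m_a=0$ |
| inner horn $\Lambda^eT$ | $R\ne T$, or $m_a=0$ for some $a\ne e$ |
| outer boundary $\partial^oT$ | $R\ne T$ |
| spine $S(T)$ | $R$ has at most one vertex |

Thus $\Lambda^eT$ omits exactly two nondegenerate cells: the identity, and the face $T/e\to T$ that contracts $e$.

### The cylinder

Define a presheaf $E$ by
$$E(U)=\{0,1\}^{\operatorname{edges}(U)}.$$
The constant labellings give two disjoint points $\{0\},\{1\}\subset E$, with union $\partial E$. Our cylinder is $X\times E$, so that $J_i=\eta_i\times E$. Section 6 checks that this is the Rezk cylinder of [HL3].

A cell of $T\times E$ of shape $U$ is a morphism $f:U\to T$ with a letter $0$ or $1$ on each edge of $U$. Reading along the chain $f^{-1}(a)$, in a direction fixed for each $a$, gives a word $w_a$. So (N) becomes:

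> **(W)** A cell of $T\times E$ is a subtree $R\subset T$, its support, with a binary word $w_a$ for each edge $a$ of $R$. The words on the outer edges of $R$ are nonempty.

Degeneracies repeat letters. Hence a cell is nondegenerate exactly when its words are *reduced*, meaning that they contain neither $00$ nor $11$. Every cell is a degeneracy of its *reduction*, obtained by merging repeated letters. A subpresheaf contains a cell if and only if it contains its reduction.

Restricting a cell along a face $g$ either shrinks its support or merely deletes letters, namely those on the edges outside the image of $g$. In the second case, $g$ is determined by the deleted positions: its source is determined by (N), and it preserves the order along each chain.

## 3. The insertion lemma

Let $e$ be an edge of $T$ adjacent to a vertex $v$. **Read the word on $e$ starting from $v$.** Write a cell with support $T$ as $(u,w)$, where $w=w_e$ and $u=(w_a)_{a\ne e}$. Let $|u|$ and $|w|$ be their total numbers of letters.

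Given subpresheaves $A\subset B\subset T\times E$, call a cell *new* if it is nondegenerate and lies in $B$ but not in $A$. A pair $(u,w)$ with an empty word on an outer edge is not a cell, and so is not new.

**Lemma.** *Suppose every new cell has support $T$. Suppose that for each $u$ occurring in a new cell there is a letter $c=c(u)$ such that*
$$(u,w)\text{ is new}\iff(u,cw)\text{ is new}\tag{$*$}$$
*for every reduced word $w$, possibly empty, that does not begin with $c$. Then $A\to B$ is a transfinite composite of pushouts of inner horn inclusions $\Lambda^dU\to U$, where each $U$ is the shape of a new cell.*

*Proof.* By $(*)$, the new cells are partitioned into pairs
$$y=(u,w),\qquad x=(u,cw).$$
Let $U$ be the shape of $x$, and let $d$ be its edge carrying the inserted letter $c$.

The edge $d$ is inner. This is clear if $e$ is inner. If $e$ is outer, only the last edge of the chain over $e$ is outer in $U$. In that case $w$ is nonempty, because $y$ is a cell, so $d$ is not the last edge. Thus $y$ is the restriction of $x$ to $U/d$.

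Well-order the pairs compatibly with the lexicographic order on $(|u|,|w|)$. Let $z$ be the restriction of $x$ along a face other than the identity and $U/d\to U$. We claim that the reduction of $z$ lies in $A$ or in an earlier pair.

Suppose it is not in $A$. Then it is new, so $z$ has support $T$. Hence $z$ arises from $x$ by deleting letters, at least one of which is not the inserted one.

- If a letter of $u$ is deleted, then $|u|$ decreases, so the pair is earlier.
- Otherwise $u$ and $c(u)$ are unchanged, and $z$ is $(u,w')$ or $(u,cw')$ with $|w'|<|w|$. Reducing the word on $e$ and removing an initial $c$, if there is one, leaves at most $|w'|$ letters. Again the pair is earlier.

This proves the claim.

Now adjoin the pairs in order. Let $A'$ consist of $A$ and all degeneracies of the cells in the pairs before $\{x,y\}$. By induction it is a subpresheaf. By the claim, $x:U\to B$ maps $\Lambda^dU$ into $A'$.

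The cells of $U$ outside $\Lambda^dU$ are the degeneracies of the identity and of $U/d\to U$. By uniqueness of the Eilenberg–Zilber decomposition, $x$ maps them bijectively onto the degeneracies of $x$ and $y$, none of which lies in $A'$. So adjoining these cells to $A'$ gives a subpresheaf, which is the pushout of $\Lambda^dU\to U$ along $\Lambda^dU\to A'$. The process exhausts $B$. ∎

**Proposition.**

(a) *If $T$ has a vertex and $\varepsilon\in\{0,1\}$, then $(\partial T\times E)\cup(T\times\{\varepsilon\})\to T\times E$ is inner anodyne.*

(b) *If $e$ is an inner edge of $T$, then $(\Lambda^eT\times E)\cup(T\times\partial E)\to T\times E$ is inner anodyne.*

(c) *If $e$ is an inner edge of $T$, then $S(T)\to\Lambda^eT$ is a composite of pushouts of inner horn inclusions of trees with fewer vertices than $T$. In particular, all spine inclusions are inner anodyne.*

*Proof.* (a) By symmetry take $\varepsilon=0$. List the edges of $T$ as $e_1,\dots,e_r$. Let $A_j$ be the subpresheaf consisting of $\partial T\times E$ and the cells in which the letter $1$ occurs only over $e_1,\dots,e_j$. The map in question is $A_0\to A_r$.

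A nondegenerate cell is new for $A_{j-1}\subset A_j$ exactly when it has support $T$, all its words are nonempty, the word on $e_j$ contains a $1$, and the words on later edges do not. Apply the lemma with $e=e_j$, any adjacent vertex, and $c=0$. Condition $(*)$ holds because $w$ contains a $1$ if and only if $0w$ does.

(b) A nondegenerate cell is new exactly when it has support $T$, all words of $u$ are nonempty, and both letters occur in $(u,w)$. Let $c(u)$ be any letter occurring in $u$. Inserting it does not change which letters occur, so $(*)$ holds.

(c) Identify a tree $R$ with $R\times\{0\}$. If $R$ has an inner edge $a$, the lemma applies at $a$, with $c=0$, to both
$$\partial^oR\subset R\qquad\text{and}\qquad\partial^oR\subset\Lambda^aR.$$
Indeed, in both cases a new cell has support $R$ and carries on $a$ either the empty word or $0$, and being new does not depend on which.

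Starting from $S(T)$, adjoin the proper subtrees $R\subset T$ with at least two vertices, in order of size. Each step is a pushout of $\partial^oR\to R$, and the result is $\partial^oT$. Finish with $\partial^oT\subset\Lambda^eT$. All new cells are proper faces of $T$, so their shapes have fewer vertices than $T$. Finally, a tree without inner edges equals its spine. ∎

For example, take $T=\Delta^1$ in (a), with $e_1$ its target, and separate the two words by a bar. The first pairs are $\{0|1,\ 0|01\}$ and $\{0|10,\ 0|010\}$. They are attached along the horns $\Lambda^2_1$ and $\Lambda^3_1$.

## 4. The model structure

Write $f\,\square\,g$ for the pushout-product of two maps with respect to $\times$. The functor $-\times E$ preserves colimits and monomorphisms, and the naturality squares of its endpoint inclusions are pullbacks. So it is an exact cylinder, or *donnée homotopique élémentaire*. It forms a *homotopical structure* with $\mathsf{An}$ provided that:

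- **(An1)** $m\,\square\,(\{\varepsilon\}\to E)\in\mathsf{An}$ for every monomorphism $m$ and $\varepsilon=0,1$;
- **(An2)** $m\,\square\,(\partial E\to E)\in\mathsf{An}$ for every $m\in\mathsf{An}$.

We use the following general existence theorem.

> **Cisinski's theorem** [C06, 1.3.22, 1.3.31, 1.3.36]. A homotopical structure on a presheaf category gives a cofibrantly generated model structure whose cofibrations are the monomorphisms. An object is fibrant, and a map between fibrant objects is a fibration, exactly when it has the right lifting property against $\mathsf{An}$. The weak equivalences are the maps inverted by $[-,Z]$ for all fibrant $Z$. They include $\mathsf{An}$.

*Proof of part 1 of the Theorem.* For fixed $g$, the maps $m$ with $m\,\square\,g\in\mathsf{An}$ form a saturated class. So both axioms can be checked on generators.

For (An1), take $m=(\partial T\to T)$. If $T=\eta_i$, the resulting map is an endpoint inclusion $\eta_i\to J_i$. Otherwise use Proposition (a).

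For (An2), Proposition (b) treats the inner horns. For an endpoint inclusion, exchanging the two factors $E$ gives
$$(\eta_i\times\{\varepsilon\}\to J_i)\,\square\,(\partial E\to E)\ \cong\ (\eta_i\times\partial E\to J_i)\,\square\,(\{\varepsilon\}\to E),$$
which lies in $\mathsf{An}$ by (An1).

Cisinski's theorem now applies. Each map $\eta_i\to J_i$ has a retraction, so every presheaf has the extension property against it. Hence the fibrant objects are exactly the ∞-algebras.

The model structure is left proper because all objects are cofibrant. It is cellular because all presheaves are small, the presheaves $\partial T$ and $T$ are finitely presentable, and monomorphisms of presheaves are effective. ∎

## 5. The Quillen equivalence

The simplicial mapping spaces of $\mathrm{Sp}$ satisfy
$$\operatorname{Map}(\delta A,W)_k=\operatorname{Hom}(A,W_k).$$
An object $W$ is Reedy fibrant when all the maps $\operatorname{Map}(\delta T,W)\to\operatorname{Map}(\delta\partial T,W)$ are Kan fibrations. The generating Reedy cofibrations are $(\delta\partial T\to\delta T)\,\square\,(\partial\Delta^k\to\Delta^k)$ [RV]. These are the boundary inclusions of the Eilenberg–Zilber category $\mathbf\Lambda\times\Delta$, so the cofibrations are the monomorphisms.

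The localization $\mathrm{Sp}_{\rm Rezk}$ is a simplicial model category with the same cofibrations. Its fibrant objects are the Reedy fibrant $W$ for which $\operatorname{Map}(-,W)$ sends the localizing maps to weak equivalences [Hi, 4.1.1]. We call its weak equivalences *Rezk equivalences*.

We use three textbook facts about arbitrary model categories.

- **(M1)** In a simplicial model category, realization sends levelwise weak equivalences between Reedy cofibrant simplicial objects to weak equivalences [Hi, §18.6].
- **(M2)** Let $X\to W_\bullet$ be a Reedy fibrant replacement of a constant simplicial object in a model category. Then $\operatorname{Hom}(-,W_\bullet)$ sends cofibrations to Kan fibrations and trivial cofibrations to trivial Kan fibrations [Ho, §5.4; Hi, §16.5].
- **(M3)** A Quillen adjunction is a Quillen equivalence if its derived unit and derived counit are weak equivalences [Ho, 1.3.13].

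*Proof of part 2 of the Theorem.*

**Step 1: $\delta$ preserves weak equivalences.** Since $\delta$ preserves colimits and monomorphisms, the monomorphisms it sends to Rezk equivalences form a saturated class. This class contains the spine inclusions. It contains the maps $\eta_i\to J_i$, which are sections of $J_i\to\eta_i$. It contains the inner horn inclusions by induction on the number of vertices, using Proposition (c) and two-out-of-three for $S(T)\to\Lambda^eT\to T$. Hence it contains $\mathsf{An}$.

By (An1), it therefore contains both inclusions $X\to X\times E$. These have a common retraction, so they become equal in the homotopy category of $\mathrm{Sp}_{\rm Rezk}$. Thus $\delta$ sends homotopy equivalences to Rezk equivalences.

The small object argument gives a natural map $X\to LX$ in $\mathsf{An}$ with $LX$ fibrant. If $f$ is a weak equivalence, then $Lf$ is a weak equivalence between fibrant objects, hence a homotopy equivalence by the Yoneda lemma. So $\delta Lf$, and therefore $\delta f$, is a Rezk equivalence. In particular, $\delta$ is left Quillen.

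**Step 2: a map $V\to W$ is a Rezk equivalence if each $V_k\to W_k$ is a weak equivalence in $\mathrm{Psh}_\infty$.** Every $W$ is the realization of the simplicial object $[k]\mapsto\delta W_k$. This simplicial object is Reedy cofibrant, since its latching maps are objectwise the inclusions of the degenerate simplices. Apply Step 1 and (M1).

**Step 3: the derived counit.** Let $W$ be a complete Segal space. For every monomorphism $A\to B$, the map $\operatorname{Hom}(B,W_\bullet)\to\operatorname{Hom}(A,W_\bullet)$ is a Kan fibration. It therefore has the right lifting property against a vertex $\Delta^0\to\Delta^k$. Equivalently, the corresponding map $W_k\to W_0$ has the right lifting property against $A\to B$.

So $W_k\to W_0$ is a trivial fibration, and its section $W_0\to W_k$ is a weak equivalence. By Step 2, the counit $\delta W_0\to W$ is a Rezk equivalence. It is the derived counit because $W_0$ is cofibrant.

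**Step 4: the derived unit.** Given $X\in\mathrm{Psh}$, choose $X\to W_\bullet$ as in (M2), for the model category $\mathrm{Psh}_\infty$. By Step 2, $\delta X\to W$ is a Rezk equivalence.

Applying (M2) to the boundary inclusions shows that $W$ is Reedy fibrant in $\mathrm{Sp}$. The maps $S(T)\to T$ and $\eta_i\to J_i$ lie in $\mathsf{An}$, the former by Proposition (c). By (M2), $\operatorname{Hom}(-,W_\bullet)$ sends them to weak equivalences, and hence does the same for the retractions $J_i\to\eta_i$. So $W$ is a complete Segal space, and thus a fibrant replacement of $\delta X$. The derived unit is then $X\to W_0$, which is a weak equivalence by construction.

Fact (M3) completes the proof. ∎

## 6. Agreement with the opetopic definitions

It remains to check that the objects of §2 are those of [HL3].

**The category.** Let $P$ be the polynomial monad whose sorts are the $(n-1)$-opetopes and whose operations are the $n$-opetopes. By definition, its trees are the $(n+1)$-opetopes.

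An algebra in the sense of [HL1, HL3], with one level of colours, has objects of each sort and arrows of each operation shape. An arrow has a target object and one source object for each input. Trees of arrows compose, associatively and unitally, over the composition of $P$.

The free algebra $hT$ has the edges of $T$ as objects and the subtrees of $T$ as arrows. A map $hU\to hT$ is thus a compatible choice of an edge for each edge of $U$ and a subtree for each vertex of $U$. This is our definition of a morphism.

The elementary faces of $T$ in [HL3] are the faces with one vertex fewer. By (N), they are the maximal proper subtrees and the contractions $T/a$, and the latter are the inner ones. Taking unions gives our $\partial T$ and $\Lambda^eT$. The spine in [HL3] glues the one-vertex subtrees along their common edges, which gives our $S(T)$.

**The cylinder.** For an algebra $A$, the algebra $\mathfrak JA$ of [HL3] is generated by two copies of $A$ and invertible arrows $j_a:a^{(0)}\to a^{(1)}$, one for each object $a$. The relations are
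$$x^{(1)}\circ(j_{a_s})_s=j_b\circ x^{(0)}$$
for each arrow $x$ with sources $(a_s)$ and target $b$. The Rezk cylinder is the colimit-preserving extension of $T\mapsto M\mathfrak JhT$, where $MA(U)=\operatorname{Hom}(hU,A)$ is the nerve.

Let $K$ be the algebra with two objects $0,1$ of each sort, and exactly one arrow of each shape for each choice of sources and target. Then $MK=E$. The two copies of $A$ in $A\times K$ and the arrows $(\mathrm{id}_a,\,0\to1)$ satisfy the relations above. They define a natural map $\mathfrak JA\to A\times K$.

In the other direction, send the arrow lying over $x$, with sources $(a_s,\varepsilon_s)$ and target $(b,\varepsilon)$, to
$$j_b^{\,\varepsilon}\circ x^{(0)}\circ\big(j_{a_s}^{-\varepsilon_s}\big)_s,$$
where $j_a^0$ is the identity of $a^{(0)}$. This preserves identities, and it preserves composition because the intermediate $j$'s cancel. The composite on $A\times K$ is the identity by inspection. The composite on $\mathfrak JA$ fixes the generators, by the relations. So $\mathfrak JA\cong A\times K$.

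Since $M$ preserves products, $M\mathfrak JhT\cong T\times E$, naturally in $T$ and compatibly with the endpoints and the projection. Since $-\times E$ preserves colimits, it is the Rezk cylinder. Taking $T=\eta_i$ identifies $J_i$ with the Rezk interval. The model structures of §§4–5 are therefore exactly those of [HL3].

**Right properness fails.** Fix a sort $i$. The trees that map to $\eta_i$ are the chains of identity vertices, and they form a copy of $\Delta$. So the presheaves that map to $\eta_i$ are simplicial sets, with their usual inner horns and the usual groupoid interval $J_i$.

Nerves of posets have unique inner horn fillers, and every map from $J_i$ to such a nerve is constant. Hence $\Delta^{\{0,2\}}\to\Delta^2$ is a fibration between fibrant objects. The pullback along it of the weak equivalence $\Lambda^2_1\to\Delta^2$ is $\partial\Delta^1\to\Delta^1$. This is not a weak equivalence: $\partial\Delta^1$ is fibrant, and $[\Delta^1,\partial\Delta^1]$ has two elements while $[\partial\Delta^1,\partial\Delta^1]$ has four. Thus the classical counterexample for the Joyal model structure applies for every $n$.

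## References

- [Ar] D. Ara, *Higher quasi-categories vs higher Rezk spaces*, J. K-Theory 14 (2014).
- [Ba] M. Bašić, *On the combinatorics of faces of trees and anodyne extensions of dendroidal sets*, arXiv:1801.09311.
- [C06] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).
- [C19] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [CM11] D.-C. Cisinski and I. Moerdijk, *Dendroidal sets as models for homotopy operads*, J. Topol. 4 (2011); with erratum, arXiv:0902.1954.
- [CM13] D.-C. Cisinski and I. Moerdijk, *Dendroidal Segal spaces and ∞-operads*, J. Topol. 6 (2013).
- [DH] B. Doherty and P. Hackney, *Models for cyclic infinity operads*, arXiv:2506.15622.
- [Du] D. Dugger, *Replacing model categories with simplicial ones*, Trans. Amer. Math. Soc. 353 (2001).
- [Fe] M. Feller, *A horn-like characterization of the fibrant objects in the minimal model structure on simplicial sets*, arXiv:2201.13400.
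- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [HL1] C. Ho Thanh and C. Leena Subramaniam, *Opetopic algebras I: Algebraic structures on opetopic sets*, arXiv:1911.00907.
- [HL3] C. Ho Thanh and C. Leena Subramaniam, *Opetopic algebras III: Presheaf models of homotopy-coherent opetopic algebras*, arXiv:2001.07924.
- [HM] G. Heuts and I. Moerdijk, *Simplicial and Dendroidal Homotopy Theory*, Springer, 2022.
- [Ho] M. Hovey, *Model Categories*, AMS, 1999.
- [JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- [Ko] J. Kock, *Polynomial functors and trees*, Int. Math. Res. Not. (2011).
- [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Mo] S. Moss, *Another approach to the Kan–Quillen model structure*, arXiv:1506.04887.
- [MW] I. Moerdijk and I. Weiss, *Dendroidal sets*, Algebr. Geom. Topol. 7 (2007).
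- [RV] E. Riehl and D. Verity, *The theory and practice of Reedy categories*, Theory Appl. Categ. 29 (2014).
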